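# Spontaneous Kondo condensation and heavy fermions in the holographic Kondo lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the holographic Kondo lattice of Han, Ghorai, Yuk and Sin, a flat band and a conduction band are hybridized by a scalar field that is turned on by a source. We remove the source and let the fermion loop determine the scalar. For backgrounds with a gapped continuum and one Fermi surface, and for a large number of fermion species, we show that the Kondo condensation forms spontaneously at every nonzero Yukawa coupling. At weak coupling we obtain the Kondo temperature $T_K\propto e^{-1/\rho J}$ with its prefactor, where $J$ is the amplitude for exchanging the bulk scalar. The black brane is also unstable below this temperature. At fixed filling of the flat band we determine the ground state and a renormalization-independent relation between its condensate and $T_K$. Its Fermi volume is enlarged by the flat-band density, and its quasiparticle mass is at least of order $1/T_K$. One background is worked out in closed form.

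## 1 Introduction

At high temperature, the local moments of a Kondo lattice scatter the conduction electrons and produce the logarithm found by Kondo [1]. At low temperature they can join the Fermi sea. The Fermi volume then counts them [2], and the quasiparticles become heavy. Large-$N$ mean field theory explains this by the condensation of a field that hybridizes the two kinds of fermion [3, 4]. Burdin, Georges and Grempel derived the weak-coupling energy scales of that theory [5].

Holography offers a way to study the same physics in a strongly coupled host. For a single impurity, screening was described as the condensation of a bulk scalar in ref. [6]. For a lattice one needs a flat band. Laia and Tong obtained it from a mixed boundary condition [7], and ref. [8] separated it from the continuum by a scalar coupling. Han, Ghorai, Yuk and Sin [9] then coupled this flat band to a second spinor within holographic mean field theory [10], and found a hybridization gap numerically.

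The hybridization in ref. [9] is imposed by a source. The model therefore has no Kondo temperature, and it does not determine the condensate, the Fermi volume or the mass. Its authors left the construction of a spontaneous version as an open problem.

In this paper we construct one. We keep the two spinors and their boundary conditions, make the hybridizing scalar a dynamical field without a source, and include the fermion determinant. Under the assumptions of section 2.3 we establish the following.

- The Kondo condensation forms for every Yukawa coupling $V\neq0$.
- As $V\to0$, the normal state becomes unstable at the temperature (3.5). The black brane is unstable below the same temperature.
- The ground state has the profile and amplitude (3.11).
- Its Fermi volume obeys the Luttinger relation (4.2), and its mass is given by (4.5).

Here $V$ is a bulk coupling, so the boundary theory remains strongly coupled when $V$ is small.

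Several ideas come from earlier work. Condensation driven by bulk fermions was studied for Cooper pairs by Hartman and Hartnoll [11] and by Bagrov, Meszena and Schalm [12], and for excitons in ref. [13]. Sachdev derived a Luttinger relation in a confining geometry [14]. Isolating a logarithm of finite rank is the method used for the BCS equation in ref. [15]. The Kondo logarithm and the filling constraint are those of refs. [3–5]. Our contribution is the self-consistent solution of the holographic Kondo lattice, with the radial profile left free and all radial modes retained.

Section 2 defines the model. Section 3 treats the formation of the condensate, section 4 its spectrum, and section 5 concludes. Three appendices contain the estimates.

## 2 Holographic Kondo lattice with a dynamical condensate

### 2.1 Setup

We write the metric as

$$
ds^2=\frac{1}{u^2}\left[N^2(-dt^2+dz^2)+dx^2+dy^2\right],\qquad 0<z<\infty ,
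\tag{2.1}
$$

where $u$ and $N$ depend on $z$, with $u\simeq z$ and $N\to1$ at the boundary. The metric, a gauge potential $A_t$ and two real scalars $\Phi_{\rm s},\Phi_{\rm ps}$ form a fixed background. The dynamical fields are a complex scalar $\Phi$ and $\mathcal N$ copies of two massless spinors:

$$
\begin{aligned}
S={}&-\mathcal N\int\!\sqrt{-g}\,\Big[|D\Phi|^2+(g_\Phi\Phi_{\rm s}^2-2)|\Phi|^2\Big]+S_{\rm bdy}\\
&+\sum_{\rm copies}\int\!\sqrt{-g}\,\Big[\sum_{j=1}^2 i\bar\psi^{(j)}(\Gamma^AD_A+g_j\Phi_{\rm s})\psi^{(j)}
+g_5\Phi_{\rm ps}\bar\psi^{(1)}\Gamma^5\psi^{(1)}\\
&\hspace{7em}+iV\big(\Phi\,\bar\psi^{(1)}\psi^{(2)}+\Phi^*\bar\psi^{(2)}\psi^{(1)}\big)\Big].
\end{aligned}
\tag{2.2}
$$

The gamma matrices are those of ref. [9]. So is $S_{\rm bdy}$, which imposes the standard quantization on $\psi^{(1)}$ and the mixed quantization on $\psi^{(2)}$. The other ingredients are as follows.

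- The conduction fermion $\psi^{(1)}$ sees the potential $a(z)=q_1A_t$. We allow it a scalar coupling $g_1$.
- The flat-band fermion $\psi^{(2)}$ sees a constant potential $-\lambda$, which will fix its density.
- The scalar $\Phi$ carries the difference of the two charges and sees $a+\lambda$. It has no source, so $\Phi/u\to0$ at the boundary. A nonzero $\Phi$ breaks the relative $U(1)$ spontaneously.
- Fermion momenta are restricted to a Brillouin zone $k\le\Lambda$. We write $\int_k=\int_{k\le\Lambda}d^2k/(2\pi)^2$, and $n_s=\Lambda^2/4\pi$ is the density of sites.

Integrating out the spinors gives an action proportional to $\mathcal N$. We study its saddle points at $\mathcal N\to\infty$ among static configurations that are homogeneous along the boundary.

### 2.2 Probe spinor fields

Define

$$
M_j=\frac{g_jN\Phi_{\rm s}}{u},\qquad M_5=\frac{g_5N\Phi_{\rm ps}}{u},\qquad W=\frac{VN\Phi}{u}.
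$$

Take the momentum along $y$ and remove the spin connection by the usual rescaling. At $W=0$ the upper and lower halves of $\psi^{(1)}$ obey [9]

$$
\partial_z\phi_\pm=\mp M_1\phi_\pm+\big[M_5\mp(\omega+a)\sigma_2\mp iNk\sigma_3\big]\phi_\mp .
$$

The equation for $\psi^{(2)}$ is analogous, and $W$ enters as an off-diagonal scalar mass. Let Pauli matrices $\tau_i$ act on the pair $(\phi_+,\sigma_2\phi_-)$. The Dirac equations then become the eigenvalue problem on $L^2(dz)$ for

$$
H(k)=\begin{pmatrix}H_1&-W\tau_1\\-\bar W\tau_1&H_2+\lambda\end{pmatrix},\qquad
\begin{aligned}
H_1&=i\tau_2\partial_z+\tau_3(Nk\sigma_1-M_5\sigma_2)-M_1\tau_1-a,\\
H_2&=i\tau_2\partial_z+Nk\,\tau_3\sigma_1-M_2\tau_1 .
\end{aligned}
\tag{2.3}
$$

At $z=0$, the standard quantization sets the $\tau_3=1$ components to zero. The mixed quantization sets the $\mathcal C=-1$ components to zero, where $\mathcal C=\tau_3\sigma_2$. Both conditions are self-adjoint. The isolated eigenvalues of $H(k)$ are the poles of the boundary Green's function.

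The matrix $\mathcal C$ anticommutes with $H_2$, so zero modes can be taken to have definite $\mathcal C$. A zero mode with $\mathcal C=-1$ vanishes at $z=0$, and hence everywhere. One with $\mathcal C=1$ has the form $(s\,|{+}\rangle,\ t\,\sigma_1|{+}\rangle)$, where $\sigma_2|{+}\rangle=|{+}\rangle$ and

$$
s'=-M_2s-Nk\,t,\qquad t'=M_2t-Nk\,s .
\tag{2.4}
$$

No boundary condition restricts $s$ and $t$. If $N$ and $M_2$ have nonzero limits at infinity, exactly one solution decays, and the continuum of $H_2$ is gapped. The normalized solution $|f_k\rangle$ is an exactly flat band.

### 2.3 Background fields

Integrating by parts, the energy of the scalar per copy is $\|W\|_\lambda^2/V^2$, with

$$
\begin{gathered}
\|W\|_\lambda^2=\Big\langle \frac WN,\big[-\partial_z^2+U-(a+\lambda)^2\big]\frac WN\Big\rangle,\qquad W(0)=0,\\
U=\frac{2u'^2}{u^2}-\frac{u''}{u}+\frac{N^2}{u^2}(g_\Phi\Phi_{\rm s}^2-2).
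\end{gathered}
\tag{2.5}
$$

We write $\|W\|=\|W\|_0$, and $K=-\partial_z^2+U-a^2$ with the Dirichlet condition. We call a background *gapped* if it satisfies three conditions.

1. The functions $N,1/N,N',M_j,M_5,a,U$ are bounded, and $N$ and $M_2$ have nonzero limits at infinity. The operator $K$ is bounded below by a positive constant, so $\Phi$ does not condense by itself.
2. For $k\le\Lambda$, zero is outside the essential spectrum of $H_1(k)$. It is an eigenvalue at only one momentum $k_F\in(0,\Lambda)$. There a simple band $\xi_k$, with eigenvector $|c_k\rangle$, crosses zero with slope $v_F>0$.
3. The overlap $w(z)=c_{k_F}^\dagger(z)\,\tau_1f_{k_F}(z)$ is not identically zero.

Section 4.4 gives an explicit family. By the first condition, $\|W\|$ is equivalent to the Sobolev norm $H^1$, so it controls $\|W\|_2$ and $\|W\|_\infty$. The density of states at the Fermi level is $\rho=k_F/2\pi v_F$.

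By compactness we can fix a small $r>0$ and a shell $\mathcal S=\{|\xi_k|\le r\}$ around $k_F$ with the following properties. On $\mathcal S$, the only spectrum of $H_1$ in $(-4r,4r)$ is $\xi_k$. Off $\mathcal S$, $H_1$ has no spectrum in $(-r,r)$. The only spectrum of $H_2$ in $(-4r,4r)$ is zero. For $\eta\le r$, let $\mathcal B_\eta$ be the zone with the shell $|\xi_k|<\eta$ removed.

Below, the constants $c,C$ and those implied by $O(\cdot)$ do not depend on $V$, $W$ or the temperature.

### 2.4 Thermodynamic potential

With $G_j(\zeta)=(\zeta-H_j)^{-1}$, define

$$
A_k(\zeta)=G_1(\zeta)\,W\tau_1\,G_2(\zeta-\lambda)\,\bar W\tau_1,\qquad D_k(\zeta)=\det[1-A_k(\zeta)] .
$$

At zero temperature the thermodynamic potential per copy, measured from $W=\lambda=0$, is

$$
\Omega=\frac{\|W\|_\lambda^2}{V^2}+n_s\min(\lambda,0)
-\int_k\int\frac{d\omega}{2\pi}\left[\ln|D_k(i\omega)|-\int\! dz\,\frac{2|W|^2}{\sqrt{\omega^2+N^2}}\right].
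\tag{2.6}
$$

The last term is the mass counterterm for $\Phi$, with the renormalization scale set to one. Appendix A shows that it makes the integral converge. To fix the flat-band density at $\nu n_s$, with $0<\nu<1$, we use the Legendre transform

$$
\mathcal E[W]=\max_{|\lambda|\le\delta}\big(\Omega[W,\lambda]-\nu n_s\lambda\big),
\tag{2.7}
$$

where $\delta\le r/4$ is a small constant. The normal state has $\mathcal E[0]=0$. A ground state is a global minimizer of $\mathcal E$.

Let $\Delta_k=\langle c_k|W\tau_1|f_k\rangle$. Appendix A proves that, for $\|W\|,|\lambda|\le\delta$,

$$
\Omega=\frac{\|W\|_\lambda^2}{V^2}+\int_k\Big[\frac\lambda2-\frac12\big(\operatorname{tr}|h_k|-|\xi_k|\big)-R_k\Big],\qquad
h_k=\begin{pmatrix}\xi_k&-\Delta_k\\-\bar\Delta_k&\lambda\end{pmatrix}+O(\|W\|^2).
\tag{2.8}
$$

The Hermitian matrix $h_k$ has the exact low-lying eigenvalues of $H(k)$. Off $\mathcal S$, it is replaced by the single eigenvalue $E_k=\lambda+O(\|W\|^2)$, and $|\xi_k|$ is omitted. The remainder $R_k$ is $O(\|W\|^2)$. Both $h_k$ and $R_k$ are analytic in $W$, $\bar W$, $\lambda$ and a constant shift of $a$, and $h_k$ is analytic in $k$.

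## 3 Formation of the Kondo condensation

The Fermi surface responds to a single linear functional of the profile,

$$
\Delta=\Delta_{k_F}=\int dz\,w\,W .
$$

The profile of least norm with $\Delta=1$, and the associated coupling, are

$$
W_*=\frac1j\,N K^{-1}(N\bar w),\qquad j=\langle N\bar w,K^{-1}N\bar w\rangle>0,\qquad J=V^2j .
\tag{3.1}
$$

Thus $J$ is the tree diagram in which the bulk scalar is exchanged between two vertices $w$. It plays the role of the Kondo coupling. Every profile has an orthogonal decomposition

$$
W=\Delta\,W_*+W_\perp,\qquad \frac{\|W\|^2}{V^2}=\frac{|\Delta|^2}{J}+\frac{\|W_\perp\|^2}{V^2}.
\tag{3.2}
$$

### 3.1 Kondo temperature

At $T>0$ we take $\lambda=0$, as in ref. [9]. By the symmetry $\mathcal C$, this is half filling. The frequency integral becomes a Matsubara sum, and the quadratic part of $\Omega$ is

$$
q_T[W]=\frac{\|W\|^2}{V^2}-\int_k\chi_{k,T},\qquad
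\chi_{k,T}[W]=-T\sum_n\left[\operatorname{Re}\operatorname{tr}A_k(i\omega_n)+\int\! dz\,\frac{2|W|^2}{\sqrt{\omega_n^2+N^2}}\right].
$$

On $\mathcal S$, separating the poles of $G_1$ and $G_2$ gives

$$
\operatorname{tr}A_k=\frac{|\Delta_k|^2}{\zeta(\zeta-\xi_k)}+\frac{\alpha_k}{\zeta-\xi_k}+\frac{\beta_k}{\zeta}+(\text{analytic in }|\zeta|<3r).
$$

Here $\alpha_k,\beta_k$ are real, and everything after the first term has coefficients $O(\|W\|^2)$. The $\beta_k$ term is imaginary at $\zeta=i\omega_n$. The $\alpha_k$ term contributes $\frac12\alpha_k\tanh(\xi_k/2T)$ to $\chi_{k,T}$. By (A.2), the rest of the summand is bounded by $C\|W\|^2/(1+\omega_n^2)$. Hence

$$
\chi_{k,T}=|\Delta_k|^2\,\frac{\tanh(\xi_k/2T)}{2\xi_k}+b_{k,T},\qquad |b_{k,T}|\le C\|W\|^2\quad(T\le1),
\tag{3.3}
$$

and $b_{k,T}$ converges as $T\to0$ for $k\ne k_F$. Off $\mathcal S$, only $b_{k,T}$ is present.

We have $\Delta_k=\Delta+O(|\xi_k|\,\|W\|)$. We also have

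$$
\int_0^\eta \frac{d\xi}{\xi}\tanh\frac{\xi}{2T}=\ln\frac{2e^\gamma\eta}{\pi T}+o(1),
$$

where $\gamma$ is Euler's constant. Dominated convergence therefore gives

$$
\begin{gathered}
\int_k\chi_{k,T}[W]=\rho|\Delta|^2\ln\frac{2e^\gamma}{\pi T}+B_T[W],\qquad |B_T[W]|\le C\|W\|^2,\\
\lim_{T\to0}B_T[W_*]=Q:=\lim_{\eta\to0}\Big[\rho\ln\eta+\int_{\mathcal B_\eta}\chi_{k,0}[W_*]\Big].
\end{gathered}
\tag{3.4}
$$

Define

$$
\boxed{\,T_K=\frac{2e^\gamma}{\pi}\,e^{Q/\rho}\,e^{-1/\rho J}\,}
\tag{3.5}
$$

Then $q_T[W_*]=\rho\ln(T/T_K)+Q-B_T[W_*]$. For any $V\neq0$, this is negative at low enough temperature.

For a general profile, the cross term of $B_T$ is at most $C|\Delta|\|W_\perp\|\le\|W_\perp\|^2/4V^2+C^2V^2|\Delta|^2$. So for small $V$,

$$
q_T[W]\ge|\Delta|^2\big(q_T[W_*]-CV^2\big)+\frac{\|W_\perp\|^2}{2V^2}.
$$

It follows that, for each $\epsilon>0$ and all sufficiently small $V$, **the normal state is linearly stable for $(1+\epsilon)T_K\le T\le1$ and unstable for $T\le(1-\epsilon)T_K$.**

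### 3.2 Black brane

So far we have heated the fields on a fixed geometry without a horizon. A horizon closes the gap of the continuum and broadens the flat band, so it needs separate treatment.

Consider a family of black branes labelled by $T$, with $\lambda=0$ and uniformly bounded coefficients in (2.3). Suppose that on $z\le3T^{-1/2}$ the functions $N,N',M_j,M_5,a,U$ differ from those of a gapped background by $O(T^{1/2})$. The Schwarzschild-AdS brane of section 4.4 is an example. Regularity at the Euclidean horizon selects the solutions that decay at large $z$, so the definition of $q_T$ still applies.

Let $W_T$ be $W_*$ smoothly cut off before $z=T^{-1/2}$. Appendix C shows that, on the black brane,

$$
q_T[W_T]=\frac{1+O(T^{1/2})}{J}-\rho\ln\frac{2e^\gamma}{\pi T}-Q+o(1)\qquad(T\to0),
\tag{3.6}
$$

with errors independent of $V$. For $T\le T_K$ we have $1/J\le\rho\ln(1/T)+C$, so the $O(T^{1/2})$ term is also $o(1)$.

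Thus **for every $V\neq0$ the black brane is unstable at low temperature, and for small $V$ it is unstable at all $T\le(1-\epsilon)T_K$.**

### 3.3 Ground state

We return to $T=0$ and general $\nu$. Put $x=|\Delta|^2$ and $x_0=e^{-1/\rho J}$.

Appendix B.1 shows that, when $\|W\|$ and $\|W\|/|V|$ are small, every maximizer in (2.7) satisfies $|\lambda|\le C\|W\|^2$. Since $\operatorname{tr}|h|$ is Lipschitz in the entries of $h$, we can drop $\lambda$ and the remainders in (2.8) at a cost $O(\|W\|^2)$. This leaves $\operatorname{tr}|h_k|=\sqrt{\xi_k^2+4|\Delta_k|^2}$.

Replacing $\Delta_k$ by $\Delta$, and the density of states by $\rho$, also costs $O(\|W\|^2)$. The reason is that the changes of $|\Delta_k|^2$ and of the density of states vanish linearly in $\xi$, while $\sqrt{\xi^2+4x}-|\xi|$ has $x$-derivative at most $2/|\xi|$. The remaining integral is

$$
\frac\rho2\int_{-\eta}^{\eta}d\xi\,\Big(\sqrt{\xi^2+4x}-|\xi|\Big)=\rho x\Big(1+\ln\frac{\eta^2}{x}\Big)+O\Big(\frac{x^2}{\eta^2}\Big).
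\tag{3.7}
$$

Taking $\eta=r$ and using (3.2), we obtain

$$
\mathcal E[W]=\rho x\ln\frac{x}{x_0}+\frac{\|W_\perp\|^2}{V^2}+O\big(x+\|W_\perp\|^2\big).
\tag{3.8}
$$

This is negative for $W_\perp=0$ and small $x$. Hence **the normal state is not the ground state for any $V\neq0$.**

The same logarithm appears in the non-relativistic model of ref. [9] when its flat level is at the Fermi energy. A threshold coupling arises there only if that level is held away from the Fermi energy.

Now let $V$ be small. By (A.5), every profile of negative energy has $\|W\|\le CV^2$, so (3.8) applies to it. A minimizer exists by appendix B.2. The choice $W_\perp=0$, with $x$ a small fixed multiple of $x_0$, gives $\mathcal E\le-cx_0$. Every minimizer therefore obeys

$$
\rho x\ln\frac{x}{x_0}-Cx+\frac{\|W_\perp\|^2}{2V^2}\le-cx_0 .
$$

This bounds $x/x_0$ above and below by positive constants, and gives $\|W_\perp\|^2\le CV^2x$.

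To find the prefactor, define

$$
\begin{aligned}
\Sigma(k)&=\big\langle W_*\tau_1f_k\big|\,H_1(k)^{-1}\,\big|W_*\tau_1f_k\big\rangle,\\
I(\nu)&=\min_{\ell\in\mathbb R}\Big\{\big(\nu-\tfrac12\big)n_s\ell+\lim_{\eta\to0}\Big[\rho\ln\eta+\frac12\int_{\mathcal B_\eta}|\Sigma-\ell|\Big]\Big\}.
\end{aligned}
\tag{3.9}
$$

The limit exists because $\Sigma=1/\xi_k+O(1)$. The minimum exists because the expression in braces is convex, with asymptotic slopes $\nu n_s$ and $-(1-\nu)n_s$. For profiles obeying the bounds just found, appendix B.3 sharpens (3.8) to

$$
\mathcal E[W]=\frac{\|W_\perp\|^2}{V^2}+x\Big[\rho\ln\frac{x}{x_0}-\rho-Q-I(\nu)+o(1)\Big]\qquad(V\to0).
\tag{3.10}
$$

Without the $o(1)$, the right-hand side has its unique minimum at $W_\perp=0$ and $x=x_0e^{(Q+I)/\rho}$. Consequently **every ground state satisfies**

$$
\boxed{\,W=\Delta\,[W_*+O(V)],\qquad
\frac{|\Delta|^2}{T_K}\to\frac{\pi}{2e^\gamma}\,e^{I(\nu)/\rho},\qquad
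\frac{\mathcal E}{|\Delta|^2}\to-\rho\,}
\tag{3.11}
$$

as $V\to0$, together with $|\lambda|\le C|\Delta|^2$. The phase of $\Delta$ is arbitrary. The constant $Q$ depends on the renormalization scale, but it cancels from $|\Delta|^2/T_K$.

## 4 Energy-momentum dispersion

In this section $W$ is a ground state and $V$ is small.

### 4.1 Hybridization gap

By (2.8), the two bands on $\mathcal S$ are

$$
E_\pm=\frac{\xi_k+\lambda}{2}\pm\frac12\sqrt{(\xi_k-\lambda)^2+4|\Delta_k|^2}+O(|\Delta|^2).
\tag{4.1}
$$

Since $\Delta_k=\Delta\,[1+O(\xi_k)]$, the direct gap is $2|\Delta|+O(|\Delta|^2)$. It is of order $\sqrt{T_K}$.

The original Fermi surface disappears. A zero eigenvalue requires $h_{cc}h_{ff}=|h_{cf}|^2$. For $|\xi_k|\le\eta_0$, the left side is at most $C(\eta_0+|\Delta|^2)|\Delta|^2$ and the right side is at least $|\Delta|^2/4$. So for a small $\eta_0$ independent of $V$, all Fermi momenta lie outside $|\xi_k|\le\eta_0$.

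On each of the two remaining intervals of $k$, the level near zero is analytic and is nonzero at the inner end point. There are therefore finitely many Fermi momenta.

### 4.2 Fermi volume

Let $\mu$ denote a constant shift of $a$. The two densities are

$$
n_1=\frac{k_F^2}{4\pi}-\partial_\mu\Omega,\qquad n_2=\partial_\lambda\Omega ,
$$

where the first term of $n_1$ is the density of the normal state. The derivatives exist because the Fermi momenta form a finite set. The maximum in (2.7) is interior, so $n_2=\nu n_s$.

Consider the shift $\mu\to\mu+s$, $\lambda\to\lambda-s$. It sends $H$ to $H-s$. It leaves the scalar energy unchanged, since that depends only on $a+\lambda$. It also leaves $R_k$ unchanged, by appendix A.2. In (2.8), minus the $s$-derivative of the integrand is thus

$$
\tfrac12-\tfrac12\operatorname{tr}\operatorname{sgn}h_k+\tfrac12\operatorname{sgn}\xi_k=\operatorname{tr}\theta(-h_k)-\theta(-\xi_k)
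$$

on $\mathcal S$, and $\theta(-E_k)$ off $\mathcal S$.

Let $m_k$ be the number of occupied levels in the two bands. It equals $\operatorname{tr}\theta(-h_k)$ on $\mathcal S$ and $\theta(k_F-k)+\theta(-E_k)$ elsewhere. We obtain the exact relation

$$
\boxed{\,\int_k m_k=n_1+\nu n_s\,}
\tag{4.2}
$$

Differentiating (2.8) in $\mu$ alone gives

$$
n_1-\frac{k_F^2}{4\pi}=\int_{\mathcal S}\big[\theta(-h_k)_{cc}-\theta(-\xi_k)\big]+O(|\Delta|^2/V^2).
$$

This tends to zero by dominated convergence. The Fermi volume therefore grows by the flat-band density $\nu n_s$, even though the condensate is exponentially small.

### 4.3 Effective mass

On $\mathcal B_{\eta_0}$ the flat level is isolated, and analytic perturbation theory [16] gives

$$
E_k=\lambda+\big\langle W\tau_1f_k\big|(\lambda-H_1)^{-1}\big|W\tau_1f_k\big\rangle+O(|\Delta|^4).
\tag{4.3}
$$

The conduction component of the eigenvector has squared norm $O(|\Delta|^2)$. Inserting (3.11),

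$$
E_k=\lambda-|\Delta|^2\,[\Sigma(k)+O(V)].
\tag{4.4}
$$

By Cauchy's estimate, the error bound also holds for the first two $k$-derivatives. Conjugation by $\sigma_2$ shows that $E_k$ is even in $k$, so $|\partial_kE_k|\le Ck|\Delta|^2$. At every Fermi momentum $k_*>0$, therefore,

$$
\boxed{\,m^*=\frac{k_*}{|\partial_kE|}=\frac{k_*}{|\Delta|^2\,|\Sigma'(k_*)+O(V)|}\ \ge\ \frac{c}{T_K}\,}
\tag{4.5}
$$

### 4.4 A background solved in closed form

Take pure AdS$_4$ with $a=\mu$ and probe scalars $\Phi_{\rm s},\Phi_{\rm ps}\propto u$ of mass squared $-2$, as in refs. [8, 10]. All coefficients are then constant. Choose

$$
M_2=-M_1=M>0,\qquad M_5=m>0,\qquad U-\mu^2=m_\Phi^2>0 .
$$

Write $\varepsilon_k=\sqrt{k^2+m^2}$ and $p_k=\sqrt{k^2+M^2}$.

The operator $(H_1+\mu)^2$ equals $-\partial_z^2+M^2+\varepsilon_k^2$. It has a Dirichlet condition on the upper components and the condition $\partial_z+M=0$ on the lower ones. So $H_1+\mu$ has a continuum with threshold $\sqrt{\varepsilon_k^2+M^2}$ and two bound states

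$$
\sqrt{2M}\,e^{-Mz}\,(0,\ e_\pm),\qquad(m\sigma_2-k\sigma_1)e_\pm=\pm\varepsilon_ke_\pm,\qquad
|\langle+|e_\pm\rangle|^2=\tfrac12\Big(1\pm\frac m{\varepsilon_k}\Big).
$$

The conduction band is the hyperbola $\xi_k=\varepsilon_k-\mu$, and $\rho=\mu/2\pi$. The second condition of section 2.3 holds if $m<\mu<\min(\varepsilon_\Lambda,\sqrt{m^2+M^2})$.

The normalized solution of (2.4) has $s=\sqrt{p_k+M}\,e^{-p_kz}$. With $b=M+p_{k_F}$ and a choice of phase, this gives

$$
w=\sqrt{Mb\,(1+m/\mu)}\;e^{-bz},\qquad
K^{-1}e^{-bz}=\frac{e^{-m_\Phi z}-e^{-bz}}{b^2-m_\Phi^2}.
$$

Since $\langle e^{-bz},K^{-1}e^{-bz}\rangle=1/[2b(b+m_\Phi)^2]$, the Kondo temperature is

$$
T_K=\frac{2e^\gamma}{\pi}e^{Q/\rho}
\exp\left[-\frac{4\pi\big(M+\sqrt{k_F^2+M^2}+m_\Phi\big)^2}{V^2M(\mu+m)}\right].
\tag{4.6}
$$

The corresponding black brane has

$$
N^2=1-\frac{u^3}{u_h^3},\qquad u'=N^2,\qquad T=\frac3{4\pi u_h},\qquad a=\mu\Big(1-\frac u{u_h}\Big).
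$$

Its probe scalars are proportional to $uF(u/u_h)$, where $F$ is the solution of $[(1-y^3)F']'=yF$ regular at $y=1$. Multiplying by $F$ and integrating shows that $F(0)\neq0$, and we set $F(0)=1$. All coefficients are bounded and differ from their AdS values by $O(T(1+z))$. Section 3.2 therefore applies.

The ground state simplifies for large $M$ at fixed $m_\Phi/M$. In that limit $W_*$ stays bounded, so the continuum contributes $O(1/M)$ to $\Sigma$. The radial overlaps depend on $k$ only at relative order $(k^2-k_F^2)/M^2$. The two bound states give

$$
\Sigma(k)=\frac{\mu}{\mu+m}\left[\frac{1+m/\varepsilon_k}{\varepsilon_k-\mu}-\frac{1-m/\varepsilon_k}{\varepsilon_k+\mu}\right]+O(M^{-1})
=\frac{2\mu}{k^2-k_F^2}+O(M^{-1}),
\tag{4.7}
$$

and the same error bound holds for the derivative.

Fix a large $M$, and suppose $k_F^2+\nu\Lambda^2<\Lambda^2$. If $\lambda\le0$, then (4.4) gives $m_k\ge1$ everywhere, contradicting (4.2). So $\lambda>0$. The heavy level is then empty for $k<k_F$ and increasing for $k>k_F$. There is a single Fermi surface, at

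$$
k_*^2=k_F^2+\nu\Lambda^2+o(1).
\tag{4.8}
$$

Define the energies $D_-=k_F^2/2\mu$, $D_+=(\Lambda^2-k_F^2)/2\mu$ and $D_*=\nu\Lambda^2/2\mu$. To leading order in $1/M$, the minimum in (3.9) is at $\ell=1/D_*$, and $I=\rho\ln\big(D_*\sqrt{D_-/D_+}\big)$. Hence, as $V\to0$,

$$
|\Delta|^2=\frac{\pi}{2e^\gamma}\,D_*\sqrt{\frac{D_-}{D_+}}\;T_K,\qquad
\frac{m^*}{\mu}=\frac{2e^\gamma}{\pi}\sqrt{\frac{D_+}{D_-}}\;\frac{D_*}{T_K},
\tag{4.9}
$$

with relative corrections $O(1/M)$. Here $\mu=k_F/v_F$ is the mass in the normal state.

The dependence on $D_\pm$ and $D_*$ agrees with the lattice result of ref. [5] for a constant density of states. This checks (3.11) in the limit where the continuum decouples. At finite $M$, the continuum enters through $\Sigma$.

## 5 Conclusion

We have shown that the holographic Kondo lattice generates its own hybridization. The flat band and the Fermi surface produce a logarithm in the fermion loop, and this logarithm overcomes the scalar mass at every nonzero coupling. At weak coupling it fixes the radial profile, the Kondo temperature and the gap. The resulting state has the enlarged Fermi volume and the large mass expected of heavy fermions.

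The results hold for $\mathcal N\to\infty$, homogeneous configurations and fixed backgrounds. For the black brane we proved instability below $T_K$, but not stability above it. Our assumptions exclude an extremal horizon, and we have not checked them for the backreacted numerical background of ref. [9]. Backreaction, extremal horizons and magnetic fields remain open.

## A Fermion determinant

We write $\|\cdot\|_{\rm HS}$ and $\|\cdot\|_1$ for the Hilbert–Schmidt and trace norms. We use $|\det(1-A)|\le\prod_i(1+s_i)\le e^{\|A\|_1}$, where $s_i$ are the singular values of $A$ [17].

### A.1 Large frequency

For $\omega>0$, the resolvent of $i\tau_2\partial_z$ has the kernel

$$
G^0(z,z')=-ie^{-\omega|z-z'|}\,\Pi_{\operatorname{sgn}(z-z')}-ie^{-\omega(z+z')}\,\mathcal R,\qquad\Pi_\pm=\tfrac12(1\mp\tau_2).
$$

The reflection matrix $\mathcal R=\Pi_+\mathcal R\Pi_-$ is a partial isometry of rank two, fixed by the boundary condition. Direct integration gives $\|G^0W\|_{\rm HS}^2=2\|W\|_2^2/\omega$.

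Since $\tau_1$ exchanges $\Pi_\pm$, the free value of $\operatorname{tr}A$ is

$$
-2\iint e^{-2\omega|z-z'|}\,\bar W(z)W(z')+O\big(\|W\|_\infty^2/\omega^2\big).
$$

By Fourier transformation, the double integral is $\|W\|_2^2/\omega+O(\|W'\|_2^2/\omega^3)$.

The other terms of $H_j$ are bounded, and $\|G_j(i\omega)\|\le1/|\omega|$. The resolvent identity then gives relative corrections $O(1/|\omega|)$. Negative $\omega$ is treated in the same way. Thus, for $|\omega|\ge1$,

$$
\|G_jW\|_{\rm HS}\le\sqrt{2/|\omega|}\,\big(1+C/|\omega|\big)\,\|W\|_2,
\tag{A.1}
$$

$$
\operatorname{tr}A_k(i\omega)=-\frac{2\|W\|_2^2}{|\omega|}+O\Big(\frac{\|W\|^2}{\omega^2}\Big).
\tag{A.2}
$$

The identity $G(\zeta)=[1+(i-\zeta)G(\zeta)]G(i)$ gives $\|G_j(\zeta)W\|_{\rm HS}\le C\|W\|$ for bounded $\zeta$ at a fixed distance from the spectrum.

### A.2 Reduction to the low-lying levels

Let $\Gamma$ be the circle $|\zeta|=2r$ for $k\in\mathcal S$, and $|\zeta|=r/2$ otherwise. Let $P$ and $P_0$ be the spectral projections of $H$ for the interior of $\Gamma$, with and without $W$. On the range of $P_0$, set

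$$
X=P_0PP_0,\qquad Y=P_0HPP_0,\qquad h=X^{-1/2}YX^{-1/2}.
\tag{A.3}
$$

For small $W$, the matrix $h$ is analytic, and its eigenvalues are those of $H$ inside $\Gamma$ [16]. The first-order part of $P$ is off-diagonal with respect to $P_0$. Hence $X=1+O(\|W\|^2)$ and $h=P_0HP_0+O(\|W\|^2)$, as stated in (2.8).

Let $h^0$ be $h$ at $W=0$, and factor

$$
D(\zeta)=\frac{\det(\zeta-h)}{\det(\zeta-h^0)}\,\tilde D(\zeta).
\tag{A.4}
$$

The perturbation is off-diagonal, so $D$ equals its regularized (Hilbert–Schmidt) perturbation determinant. By the Weinstein–Aronszajn formula [18], the order of $D$ at an isolated eigenvalue is the perturbed multiplicity minus the unperturbed one. Thus $\tilde D$ has no zeros or poles inside $\Gamma$.

On $\Gamma$, both $D$ and the ratio in (A.4) are $1+O(\|W\|^2)$. By the maximum principle, $\ln\tilde D=O(\|W\|^2)$ inside $\Gamma$. Outside $\Gamma$, in the strip $|\operatorname{Re}\zeta|<r/4$, appendix A.1 gives $\ln\tilde D=O(\|W\|^2/|\zeta|)$ directly.

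Define

$$
R_k=\int_0^\infty\frac{d\omega}{2\pi}\left[\ln\tilde D(i\omega)+\ln\tilde D(-i\omega)-\int dz\,\frac{4|W|^2}{\sqrt{\omega^2+N^2}}\right].
$$

The $1/\omega$ term from the ratio is odd and cancels. The $1/|\omega|$ term from $D$ cancels against the counterterm, by (A.2). So $R_k=O(\|W\|^2)$.

These bounds use only norms. They remain true when $W$ and $\bar W$ are independent, and for small complex $\lambda$ and shifts of $a$. This proves analyticity. Equation (2.8) now follows from

$$
\int\frac{d\omega}{2\pi}\ln\left|\frac{i\omega-E}{i\omega-E_0}\right|=\frac{|E|-|E_0|}{2},\qquad\min(\lambda,0)=\frac{\lambda-|\lambda|}{2}.
$$

The shift $H\to H-s$ replaces $\tilde D(\zeta)$ by $\tilde D(\zeta+s)$. Since $\ln\tilde D$ is analytic in the strip and decays at infinity, Cauchy's theorem shows that $R_k$ does not change.

### A.3 Large fields

Let $\lambda=0$ and let $W$ be arbitrary. For $|\omega|\ge1$, we have $\ln|D|\le\|A\|_1$. By (A.1), the bracket in (2.6) is then at most $C\|W\|^2/\omega^2$.

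For $|\omega|\le1$, remove from each $G_j$ its pole in $(-r,r)$, if it has one. This writes $A$ as $A'$ plus an operator of rank at most two, with $\|A'\|_1\le C\|W\|^2$. Hence $s_{i+2}(A)\le s_i(A')$. Using also $\|A\|\le\|W\|_\infty^2/\omega^2$, we find

$$
\ln|D|\le C\|W\|^2+2\ln\big(1+\|W\|_\infty^2/\omega^2\big).
$$

The last logarithm integrates to at most $2\pi\|W\|_\infty$. Therefore

$$
\mathcal E[W]\ge\Omega[W,0]\ge(V^{-2}-C)\|W\|^2-C\|W\| .
\tag{A.5}
$$

## B Details of the ground state

### B.1 The Lagrange multiplier

The potential (2.8) is Lipschitz in $\lambda$. Almost everywhere,

$$
\partial_\lambda\Omega=\int_k\theta(-h_k)_{ff}+O\big(\|W\|^2+\|W\|^2/V^2\big).
$$

Suppose $\lambda\ge C_1\|W\|^2$ with $C_1$ large. Then $h_{ff}\ge\lambda/2$, and momenta off $\mathcal S$ contribute nothing. On $\mathcal S$ there are three cases.

- If $h_{cc}>|h_{cf}|^2/h_{ff}$, the matrix is positive and contributes nothing.
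- If $h_{cc}<-\|W\|^{1/2}$, its negative eigenvector has flat-band weight at most $|h_{cf}|^2/h_{cc}^2\le C\|W\|$.
- The remaining momenta have measure at most $C(\|W\|^{1/2}+1/C_1)$.

So $\partial_\lambda\Omega<\nu n_s$ once $1/C_1$, $\|W\|$ and $\|W\|/|V|$ are small. The same argument applied to $-h$ gives $\partial_\lambda\Omega>\nu n_s$ for $\lambda\le-C_1\|W\|^2$. Every maximizer thus has $|\lambda|\le C_1\|W\|^2$.

### B.2 Existence of a minimizer

By (A.5), a minimizing sequence lies in the ball $\|W\|\le CV^2$. It has a weakly convergent subsequence.

On this ball, Cauchy's estimate bounds the second derivative of $R_k$ independently of $V$. For small $V$, the functional $\|W\|_\lambda^2/V^2-\int_kR_k$ is therefore convex and continuous, and hence weakly lower semicontinuous.

Weak convergence in $H^1$ implies bounded, locally uniform convergence of $W$. The resolvents on $\Gamma$ then converge strongly, so the finite matrices (A.3) converge.

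Thus $\Omega[\,\cdot\,,\lambda]$ is weakly lower semicontinuous for each $\lambda$. So is the supremum $\mathcal E$, and the weak limit is a minimizer.

### B.3 The prefactor

Let $W=\Delta[W_*+O(V)]$ with $x/x_0$ bounded above and below. Write $\lambda=\ell x$. By appendix B.1, we may restrict $\ell$ to a fixed interval that contains a minimizer of (3.9). The scalar energy is (3.2) up to $o(x)$.

Fix a small $\eta$. On $|\xi_k|<\eta$, the errors made in section 3.3 are $O(x)$ at each momentum. By (3.7), this region contributes

$$
-\rho x\big[1+\ln(\eta^2/x)\big]+O(\eta x)+o(x).
$$

On $\mathcal B_\eta$, apply the one-level form of appendix A.2 with a circle of radius $\eta/2$. Then $E_k=x[\ell-\Sigma(k)+o(1)]$. To second order in $W$,

$$
\ln\tilde D=-\operatorname{tr}A-\frac{\lambda-E_k}{\zeta-\lambda}.
$$

At $\lambda=0$ the last term is imaginary on the imaginary axis. Since $R_k$ is analytic in $\lambda$, it follows that $R_k=x\,(\chi_{k,0}[W_*]+o(1))$. This region contributes

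$$
x\int_{\mathcal B_\eta}\Big[\frac\ell2-\frac12|\Sigma-\ell|-\chi_{k,0}[W_*]\Big]+o(x).
$$

Add the two regions, subtract $\nu n_s\ell x$, and maximize over $\ell$. Letting first $V\to0$ and then $\eta\to0$ gives (3.10).

## C Details of the black brane

Set $L=T^{-1/2}$. Let $\tilde H_j$ have the coefficients of the black brane on $z\le3L$ and those of the gapped background beyond. It differs from the gapped Hamiltonian by $O(T^{1/2})$ in norm. The operator $\tilde H_2$ still anticommutes with $\mathcal C$, so its simple level stays exactly at zero.

We need decay estimates, which follow from the Combes–Thomas argument [19]. Conjugating $\tilde H_j$ by $e^{cz}$ adds a bounded term of norm $c$. For small $c$, the resolvent bounds of appendix A.1 therefore survive at any fixed distance from the spectrum. Inside $\Gamma$, the residue and the regular part of the resolvent are Cauchy integrals over $\Gamma$, so they obey weighted bounds too. For $W$ supported in $[0,L]$, this yields

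$$
\big\|\mathbf 1_{z>2L}\,\tilde G_j(i\omega)W\big\|_{\rm HS}\le Ce^{-cL}\big(|\omega|^{-1}+|\omega|^{-1/2}\big)\|W\| .
\tag{C.1}
$$

The same conjugation, applied to the gapped $H_j$ and to $K$, shows that $w$ and $W_*$ decay exponentially. Thus $\|W_T-W_*\|=O(e^{-cL})$.

Let $\vartheta$ equal one on $[0,2L]$ and vanish beyond $3L$, with bounded derivative. For the black-brane resolvent $G_j$,

$$
G_jW=\vartheta\,\tilde G_jW+G_j\,[H_j,\vartheta]\,\tilde G_jW .
$$

The commutator is bounded and supported in $z\ge2L$, and $\|G_j\|\le1/|\omega|$. The trace of $A$ involves the kernels only on $[0,L]^2$. Hence

$$
\big|\operatorname{tr}A-\operatorname{tr}\tilde A\big|\le\frac{Ce^{-cL}}{|\omega|}\big(|\omega|^{-1}+|\omega|^{-1/2}\big)^2\|W\|^2 .
$$

Summed over $|\omega_n|\ge\pi T$, this contributes $O(T^{-2}e^{-cL})=o(1)$ to $q_T[W_T]$.

It remains to apply (3.3) to $\tilde H$. Its band, slope and overlaps differ from those of the gapped background by $O(T^{1/2})$. So the integral of the first term changes by $O(T^{1/2}\ln T)$. The second term remains uniformly bounded and has the same pointwise limit. The total susceptibility is therefore $\rho\ln(2e^\gamma/\pi T)+Q+o(1)$.

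Finally, on the support of $W_T$ the scalar energy changes by a relative amount $O(T^{1/2})$. This proves (3.6).
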